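\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\ct}{\chi_{\mathrm{top}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
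\title[Rigid log-terminal smoothings]{Rigid log-terminal smoothings in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wahl showed that a rational homology disk smoothing of a weighted homogeneous surface singularity has log-terminal total space over the normalization of its smoothing component, and he guessed that the component is already smooth. We confirm this, and extend the result to all dimensions in the following form.
\begin{theorem*}
Let $X$ be a normal surface singularity, or the quotient of an isolated complete intersection singularity of dimension $\geq 3$ by a finite abelian group acting freely off the origin. Then any rational homology disk smoothing component of $X$ is a smooth curve, and the total space over it is rigid and log-terminal.
\end{theorem*}
We also show that such a smoothing forces $X$ to be even-dimensional and, as was recently proved for surfaces, weighted homogeneous.
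\end{abstract}
\maketitle

\begin{center}\textbf{Introduction}\end{center}

Let $(X,0)$ be an isolated normal complex singularity of dimension $n\geq 2$; we always assume that $0$ is really a singular point. A smoothing $(\X,0)\to(\C,0)$ of $X$ is a \emph{$\Q$HD smoothing} if its Milnor fibre has the rational homology of a point. It lies on a unique irreducible component of the base of the semi-universal deformation. This is its \emph{smoothing component}, and we give it the reduced structure. A smoothing is \emph{$\Q$-Gorenstein} if it is a quotient of a smoothing of the index one cover. A singularity is \emph{rigid} if its $T^1$ vanishes.

Suppose $X$ is a weighted homogeneous surface singularity. The main theorem of Wahl's paper \cite[Theorem 3.4]{W13} says that a $\Q$HD smoothing component is a curve, that the total space over the normalization of this curve is log-terminal, and hence that the smoothing is $\Q$-Gorenstein. The grading hypothesis has since been removed: Park--Shin \cite{PS1} and Beke--Park--Shin--Stipsicz \cite{BPSS} proved that every normal surface singularity with a $\Q$HD smoothing is weighted homogeneous. These singularities and their smoothing components are classified in \cite{SSW, BS, Fo, W20}, and \cite{PS2} gives equations for a smoothing of each analytic type.

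We take up two further questions. The first is raised in the introduction of \cite{W13}: is the smoothing component smooth, so that one need not normalize? The second is whether the theorem is special to surfaces. Its proof rests on restrictions on resolution graphs coming from Donaldson's theorem, and these have no analogue in higher dimension.

Call $X$ an \emph{abelian quotient of a complete intersection} if $X=W/G$, where $W$ is smooth or an isolated complete intersection singularity, and $G$ is a finite abelian group acting freely on $W-\{0\}$. By Neumann's theorem \cite{Ne} and the results just quoted, every normal surface singularity with a $\Q$HD smoothing is of this kind. So the following statement, proved in (3.1) and (5.1), contains Wahl's theorem.

\begin{theorem*}
Let $(X,0)$ be an isolated normal singularity of dimension $n\geq2$ with a $\Q$HD smoothing. If $n\geq 3$, assume that $X$ is an abelian quotient of a complete intersection. Then
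\begin{enumerate}
\item $n$ is even and $X$ is weighted homogeneous.
\item The smoothing component is a smooth curve. For $n\geq 3$ it is the entire base of the semi-universal deformation.
\item The total space $\X$ over this curve is rigid and log-terminal, and the smoothing is $\Q$-Gorenstein.
\end{enumerate}
\end{theorem*}

For $n=2$ the new assertions are smoothness and rigidity. They are easy to see for the smoothings given by Wahl's quotient construction \cite[5.9]{W81}, but many of the known smoothings were not obtained that way. Our argument uses no equations. It also determines the weight of the smoothing, and so replaces Wahl's inequality $\alpha(\X)>-1$ for the graded discrepancy by an exact value. In terms of Neumann's invariants $\chi$ and $e$, recalled in Section 2, we obtain in (3.2) the

\begin{corollary*}
If $n=2$ and $X$ is not a cyclic quotient, then $\alpha(\X)=-\chi/e$. After a base-change of order $k$, the total space is log-terminal if and only if $k\chi<e$.
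\end{corollary*}

The idea in dimension two is to suppose that the smoothing is trivial to first order, and then to study a pencil of rational curves on the compactified Milnor fibre. Triviality leaves too few degenerate members, and this contradicts the logarithmic Bogomolov--Miyaoka--Yau inequality.

For $n\geq3$ we use an equivariant form of the comparison of Milnor and Tjurina numbers due to Looijenga--Steenbrink \cite{LS} and Vosegaard \cite{Vo}; for surfaces, an equivariant comparison of this kind is the main tool of \cite{PS1}. This gives everything except log-terminality, for an \emph{arbitrary} finite group $G$. When $G$ is abelian we go on to determine the shape of the total space: it is a cyclic quotient of $\C^{n+1}$ or of a hypersurface $xy+h(z)=0$. Both cases occur in every even dimension, and $X$ itself need not be log-canonical. We do not know whether the Theorem holds for all isolated normal singularities; see Remark 5.4.

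\bigskip
\section{First-order splitting of a graded smoothing}
\bigskip

Write $\Theta$ for tangent sheaves. Two general results are used throughout. By Greuel--Looijenga \cite{GL}, the smoothing component containing a smoothing $\X\to\C$ of $X$ has dimension
\begin{equation}\label{GL}
\dim\coker(\Theta_{\X/\C,0}\to\Theta_{X,0}).
\end{equation}
By Schlessinger \cite{Sch}, an isolated singularity $Z$ of depth $\geq3$ has
\begin{equation}\label{Sch}
T^1_Z=H^1(Z-\{0\},\Theta).
\end{equation}

Let $X=\Spec R$ be a normal graded surface singularity. A \emph{graded smoothing of weight $m$} consists of a positively graded ring $A$ and a non-zero-divisor $t\in A_m$, with $A/(t)=R$, such that $t:\X=\Spec A\to\C$ is a smoothing. Put $U=\X-\{0\}$.

\begin{definition}
The smoothing \emph{splits} if there is a derivation $\partial:A\to R$ with $\partial t=1$.
\end{definition}

Given $\partial$, the map $a\mapsto \bar a+t\,\partial a$ is an isomorphism $A/(t^2)\cong R[t]/(t^2)$, and conversely. So the smoothing splits exactly when its Kodaira--Spencer class in $T^1_X$ is zero. Passing to a homogeneous component, we always take $\partial$ of weight $-m$.

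\begin{lemma}\label{l:H1}
Suppose a graded smoothing of weight $m$ lies on a one-dimensional smoothing component.
\begin{enumerate}
\item $H^1(U,\Theta_U)$ vanishes in weights $\geq -m$.
\item If the smoothing does not split, then $\X$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=H^1(U,\Theta_{U/\C})$. Since $\X-X$ is affine, each element of $T$ is killed by a power of $t$. By \eqref{GL} and the sequence
$$0\to\Theta_{U/\C}\xrightarrow{\ t\ }\Theta_{U/\C}\to\Theta_{X-\{0\}}\to0,$$
the kernel of $t$ on $T$ is one-dimensional. Let $\kappa\in T$ be the class of the extension
$$0\to\Theta_{U/\C}\to\Theta_U\xrightarrow{\ dt\ }\OO_U\to0.$$
It has weight $-m$. As $A$ has depth $3$, we have $H^1(U,\Theta_U)=T/A\kappa$. A vector field $\theta$ with $\theta t=1$ would trivialize the family, so $\kappa\neq0$. The Euler field shows that $t\kappa=0$.

Hence every non-zero homogeneous $b\in T$ satisfies $t^jb\in\C^*\kappa$ for some $j\geq0$. This proves (1). If $j>0$ for some $b$, then $\kappa$ restricts to zero on $X-\{0\}$. The extension then splits over $X-\{0\}$, which gives a derivation $\partial$ because $R$ is normal. So in case (2) we have $T=\C\kappa$, and \eqref{Sch} gives $T^1_\X=0$.
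\end{proof}

\begin{lemma}\label{l:comp}
Let $\partial$ split a graded smoothing of weight $1$, and let $u\in A_j$ not be divisible by $t$. Let $C$ be a prime component of $\dv u$, and suppose $H\in A$ is homogeneous with $\dv H=lC$, $l>0$. Then $u\,\partial H/H$ belongs to $R_{j-1}$, and it vanishes at the points of $X-\{0\}$ lying on the effective divisor $\dv u-C$.
\end{lemma}

\begin{proof}
Near a point of $X-\{0\}$, let $h$ be a local equation of $C$ in $U$. Write $u=hu'$ and $H=vh^l$, with $v$ a unit. Then
$u\,\partial H/H=u'(l\,\partial h+h\,\partial v/v)$.
Now use that $R$ is normal.
\end{proof}

\bigskip
\section{Pencils on the Milnor fibre}
\bigskip

In this section $X=\Spec R$ is a weighted homogeneous surface singularity, not a cyclic quotient, whose weights have GCD $1$. We fix a graded $\Q$HD smoothing $(A,t)$ of weight $1$, and show that it does not split.

By \cite[3.1 and 3.4]{W13}, $X$ is rational, the smoothing component is one-dimensional, and the divisor class group of $A$ is finite. Thus an $H$ as in Lemma \ref{l:comp} exists for every $C$. The resolution graph of $X$ has a central rational curve of self-intersection $-d$, and $r$ strings of types $n_i/q_i$. Put
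$$e=d-\sum q_i/n_i,\qquad \chi=r-2-\sum 1/n_i,\qquad a_i=n_i-q_i.$$
From the list of graphs in \cite[Figures 1, 2]{BS}, whose Seifert invariants are tabulated in \cite[Tables 1, 2]{PS2}, we need only that $\chi\geq0$ and that
\begin{equation}\label{list}
\begin{gathered}
\text{either } d\geq r,\text{ or } d=r-1\text{ and, after renumbering,}\\
q_1=q_2=1\text{ and }a_3\geq2.
\end{gathered}
\end{equation}
The condition $a_3\geq 2$ says that the third string does not consist entirely of $(-2)$-curves.

We recall Pinkham's compactification (\cite{Pi}; see also \cite[8.1]{SSW}). Let $Y=\Proj A$ and $D=\{t=0\}\cong\PP^1$. The affine surface $M=Y-D$ is the fibre $t=1$, so it is smooth and $\Q$-acyclic. Near a point of $D$ with isotropy group $\mu_\nu\subset\C^*$, one has $Y=\Sigma/\mu_\nu$. Here $\Sigma\subset U$ is an invariant slice to the orbit, with coordinates $(x,t)$. There are $r$ points $P_i$ with $\nu>1$, and at $P_i$ the action is $\frac1{n_i}(1,a_i)$.

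Let $\pi:S\to Y$ be the minimal resolution and $B=S-M$. Then $B$ consists of the proper transform $D'$ of $D$, with $D'^2=d-r$, and of strings of types $n_i/a_i$. Let $L_i$ be the curve of the $i$th string which meets $D'$. Since $b_1(M)=0$, we have $H^1(S,\OO_S)=0$. Every divisor on $Y$ is $\Q$-linearly equivalent to a multiple of the ample divisor $D$, and $(K_Y+D)\cdot D=\chi$.

For a regular function $\phi$ on $M$, write $M_c=\phi^{-1}(c)$.

\begin{lemma}\label{l:BMY}
Assume $\chi>0$.
\begin{enumerate}
\item Every closed algebraic curve $C\subset M$, irreducible or not, has $\ct(C)\leq0$.
\item Let $\phi$ be non-constant and $c_0\in\C$. Then for some $c\neq c_0$, the Euler characteristic of $M_c$ is larger than that of the general fibre.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(Y,D)$ is log-canonical and $K_Y+D$ is ample. So $M$ has logarithmic Kodaira dimension $2$, and so does $M-C$. A smooth affine surface of logarithmic Kodaira dimension $2$ has positive Euler characteristic; this consequence of the logarithmic Bogomolov--Miyaoka--Yau inequality is in \cite[\S1]{MT}. As $\ct(M)=1$, we get (1). Since $\ct(\C-\{c_0\})=0$, we also get
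$$0<\ct(M-M_{c_0})=\sum_{c\neq c_0}\bigl(\ct(M_c)-\ct(M_{\mathrm{gen}})\bigr),$$
which proves (2).
\end{proof}

\begin{proposition}\label{p:split}
The smoothing does not split.
\end{proposition}

\begin{proof}
Suppose $\partial$ is a splitting. We reach a contradiction in each of three cases.

\smallskip
\noindent\textbf{Case 1: $\chi>0$ and $d\geq r$.}
Here $D'^2\geq0$. Since $H^1(\OO_S)=0$, the curve $D'$ moves in a pencil whose general member is a smooth rational curve, meeting each string in one point. The pencil is given by a function $\phi=g/t$ with $g\in A_1$. Subtracting a multiple of $t$ from $g$, we may assume $\partial g=0$. Let $C_c=\{g=ct\}\subset Y$. For general $c$ we have $\ct(C_c)=2$.

Let $c\neq0$ and $u=g-ct$, and suppose $\dv u$ is not prime. Apply Lemma \ref{l:comp} to any of its components. The constant $u\,\partial H/H$ vanishes somewhere, because every curve on $Y$ meets $D$. So $\partial H=0$. Up to a constant, a power of $u$ is a product of such elements $H$. Hence $\partial u=0$, whereas in fact $\partial u=-c$.

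Thus $C_c$ is irreducible for all $c\neq0$, and $\ct(C_c)\leq2$. The finite set $C_c\cap D$ does not depend on $c$. This contradicts Lemma \ref{l:BMY}(2).

\smallskip
\noindent\textbf{Case 2: $\chi>0$ and $d=r-1$.}
Number the strings as in \eqref{list}. Then $D'^2=-1$ and $L_1^2=L_2^2=-2$. Blowing down $D'$ and $L_1$ turns $L_2$ into a $0$-curve. So
$$F_\infty=L_1+2D'+L_2$$
is the fibre over $\infty$ of a $\PP^1$-fibration $\phi:S\to\PP^1$, and $\phi=g/t^2$ with $g\in A_2$. Let $F_c$ be the fibre over $c$. The general fibre meets $B$ transversally, say in $N$ points, and $F_c\cdot L_3=2$.

By Pinkham's description of $R$ (see \cite[4.1]{W13}), $R_1$ is the space of sections of a line bundle of degree $d-r=-1$ on $\PP^1$, so it is zero. Lemma \ref{l:comp} therefore gives $\partial H=0$ for every component of every $\dv(g-ct^2)$.

On a slice $\Sigma$, along $t=0$, we can write
\begin{equation}\label{slice}
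\partial=\partial_t+b(x)\,\partial_x+b'(x)\cdot(\text{Euler field}),
\end{equation}
with $b,b'$ holomorphic. At $P_3$ put $a=a_3$. The function $y=x^a/t$ restricts to a coordinate on $L_3$. This curve meets $D'$ at $y=\infty$, and meets the rest of $B$ only at $y=0$. Let $c_0\in\C$ be the value of $\phi$ at the latter point.

\smallskip
\emph{Step 1. For $c\neq c_0,\infty$, the fibre $F_c$ has a component $\Phi\not\subset B$ of multiplicity one which meets $L_3$ in two distinct points. No further component of $B\cup F_c$ passes through them.}

Let $\Phi$ be any component of $F_c$ meeting $L_3$, and let $y_j$ be the coordinates of the intersection points, listed with multiplicity. They differ from $0$ and $\infty$, so $\Phi\not\subset B$. Let $H\in A$ cut out $l\,\pi(\Phi)$. The functions $x^{n_3}$ and $1/y$ are coordinates on $S$ along $L_3-\{y=0\}$. On $\Sigma$ we thus have $H=x^kh(x^{n_3},1/y)$, where $h$ is an equation of $l\Phi$. Up to a constant factor, $h(0,1/y)=\prod(1-y_j/y)^l$. Hence
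$$H(x,0)=x^k+\cdots,\qquad H_t(x,0)=-l\Bigl(\sum y_j\Bigr)x^{k-a}+\cdots,$$
where the dots are terms of higher order in $x$. By \eqref{slice} and $\partial H=0$, the order of $H_t(x,0)$ is at least $k-1$. Since $a\geq2$, we get $\sum y_j=0$. There are at most two $y_j$, and they are non-zero. So there are exactly two, and they are distinct. As $F_c\cdot L_3=2$, the claim follows.

\smallskip
\emph{Step 2. For general $c$, the cross-ratios of the $N$ points of $F_c\cap B$ are locally constant in $c$.}

The derivation $g\partial:A\to R$ has weight $1$. The obstruction to lifting it to a derivation of $A$ lies in the weight $0$ part of $H^1(U,\Theta_U)$, which vanishes by Lemma \ref{l:H1}(1). Let $w$ be a homogeneous lift. Then $v=w/t$ has weight $0$, so it defines a rational vector field on $Y$, regular on $M$. By \eqref{slice}, on each slice
$$v=\phi\,\epsilon+\rho,\qquad \epsilon=t(\partial_t+b\,\partial_x),$$
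with $\rho$ holomorphic. At a general point of $D$, $\phi\,\epsilon(\phi)$ has a pole of order $4$, and $\rho(\phi)$ a pole of order at most $3$. So $v(\phi)\neq0$.

At $P_i$ we may average over $\mu_{n_i}$, and so assume $\epsilon$ and $\rho$ invariant. Invariant holomorphic vector fields lift to the minimal resolution of a cyclic quotient, and are tangent to the exceptional curves. Therefore $v$ is holomorphic on $S-F_\infty$ and tangent to $B$. The function $v(\phi)$ is constant on each of the compact fibres $F_c$, and non-zero on the general one. So the flow of $v$ carries a general fibre isomorphically onto the nearby fibres, preserving $B$.

\smallskip
\emph{Step 3. For $c\neq c_0,\infty$, one has $\ct(M_c)\leq 2-N$.}

As $\Phi$ has multiplicity one, we can blow down the other components of $F_c$ to obtain a $\PP^1$-bundle over a disk around $c$. After a finite base-change, the horizontal part of $B$ becomes a union of $N$ sections $\sigma_i$, the first two coming from $L_3$. By Step 1, the points $\sigma_1(c),\sigma_2(c)$ differ from each other and from all the other $\sigma_i(c)$. Choose a fibre coordinate with $\sigma_1=0$ and $\sigma_2=\infty$. By Step 2, for $3\leq i<j$ the ratio $\sigma_i/\sigma_j$ is a constant different from $1$. So all the $\sigma_i(c)$ are distinct.

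Thus $\Phi$ contains $N$ distinct points, each lying on $B$ or on another component of $F_c$. It follows that $M_c$ is the disjoint union of a $\PP^1$ with at least $N$ punctures and a (possibly empty) closed curve in $M$. Lemma \ref{l:BMY}(1) gives the inequality.

The general $M_c$ has Euler characteristic $2-N$, so Step 3 contradicts Lemma \ref{l:BMY}(2).

\smallskip
\noindent\textbf{Case 3: $\chi=0$.}
Now $K_Y+D$ is torsion, say of order $p$. Let $\tilde Y\to Y$ be the associated cyclic cover, which is \'etale off the $P_i$, and let $\tilde D$ be the inverse image of $D$. Since $\mu_{n_i}$ acts faithfully on $dx\wedge dt/t$, the slices $\Sigma$ are charts on $\tilde Y$. So $\tilde Y$ is smooth, and $\tilde D$ is a smooth ample anticanonical curve. The covering group acts faithfully on the elliptic curve $\tilde D$ with rational quotient, so $p\leq6$. As $\ct(\tilde Y)=p\,\ct(M)=p$, the surface $\tilde Y$ is del Pezzo of degree $12-p\geq6$. In particular $H^1(\Theta_{\tilde Y})=0$.

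The homogeneous derivation $\partial$ defines a line field along $\tilde D$ transverse to $\tilde D$, hence a non-zero section of $\Theta_{\tilde Y}(-\tilde D)|_{\tilde D}$. But
$$H^0(\Theta_{\tilde Y}(-\tilde D))=H^0(\Omega^1_{\tilde Y})=0,\qquad H^1(\Theta_{\tilde Y}(-2\tilde D))=H^1(\Theta_{\tilde Y})^*=0,$$
so there is no such section.
\end{proof}

\bigskip
\section{The main theorem for surfaces}
\bigskip

\begin{theorem}\label{t:surf}
Let $C$ be a $\Q$HD smoothing component of a normal surface singularity $(X,0)$.
\begin{enumerate}
\item $C$ is a smooth curve.
\item The total space $\X$ over $C$ is rigid and log-terminal, and the smoothing is $\Q$-Gorenstein.
\item If $X$ is not a cyclic quotient, then $\X\to C$ is a graded smoothing of weight $1$, for the grading of $X$ whose weights have GCD $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite{PS1} or \cite{BPSS}, $X$ is weighted homogeneous; this is our only use of those papers. By \cite[3.4]{W13}, $C$ is a curve, and the family $\X$ over its normalization is a graded $\Q$-Gorenstein smoothing with log-terminal total space. Its parameter $t$ has some weight $m>0$ (for the sign, see also \cite[\S3.2]{PS2}).

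It suffices to show that this smoothing does not split, and that $m=1$ in case (3). For then the map from the normalization of $C$ to the base space has non-zero derivative, so it is an embedding, and Lemma \ref{l:H1}(2) gives rigidity.

Suppose $X$ is not a cyclic quotient. If $m>1$, the base-change $t=s^m$ gives a graded $\Q$HD smoothing of weight $1$ with zero Kodaira--Spencer class, contrary to Proposition \ref{p:split}. So $m=1$, and the Proposition applies to $\X$ itself.

If $X$ is a cyclic quotient, its $\Q$HD smoothings are induced from the function $xy-z^p$ on $\frac1p(1,-1,q)$ \cite[\S3]{KSB}. A splitting of this family would lift to a vector field on $\C^3$ along $xy=z^p$ which takes the value $1$ on $xy-z^p$. That is impossible at the origin. So the base of this family embeds as $C$, and the family is $\X$.
\end{proof}

Recall from \cite[1.2]{W13} that the graded discrepancy $\alpha(\X)$ is the discrepancy of the exceptional divisor $E$ of the Seifert partial resolution $Z\to\X$. In a suitable parameter, every $\Q$HD smoothing on $C$ is the base-change $\X_k$ of $\X$ by $t=s^k$, for some $k\geq1$.

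\begin{corollary}
Suppose $X$ is not a cyclic quotient. Then $\alpha(\X)=-\chi/e$, and $\X_k$ is log-terminal (resp.\ log-canonical) if and only if $k\chi<e$ (resp.\ $k\chi\leq e$).
\end{corollary}

\begin{proof}
Since $t$ has weight $1$, \cite[1.5 and 2.2]{W13} give $\alpha(\X)=\alpha(X)+1=-\chi/e$. By \cite[5.20]{KM}, $\X_k$ is log-terminal (resp.\ log-canonical) exactly when the pair $(\X,(1-1/k)X)$ is. The divisor of $t$ on $Z$ is $E+X'$, with $X'$ the proper transform of $X$. The pair $(Z,E+X')$ is locally a quotient of a normal crossings pair by a group without pseudo-reflections. So it is enough to test the discrepancy of $E$, which is $-\chi/e-1+1/k$.
\end{proof}

\bigskip
\section{Quotients of complete intersections}
\bigskip

From now on $n\geq3$ and $X=W/G$. Here $W$ is an isolated complete intersection singularity, and $G$ is any finite group acting freely on $W-\{0\}$. We assume $X$ is smoothable. Then $W$ is singular, since otherwise $X$ is rigid by \eqref{Sch}. Write $W=F^{-1}(0)$, where
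$$F=(F_1,\dots,F_c):(V,0)\to(Q,0)$$
is an equivariant map of representations of $G$ and all $F_k\in\m^2$. Let $I=(F_1,\dots,F_c)$.

\begin{lemma}\label{l:def}
The base of the semi-universal deformation of $X$ is smooth, with tangent space $(T^1_W)^G$. Every smoothing of $X$ is the quotient of a smoothing $\W\to\C$ of $W$, with $G$ acting freely on $\W-\{0\}$. In particular it is $\Q$-Gorenstein.
\end{lemma}

\begin{proof}
By \eqref{Sch}, $T^1_X=(T^1_W)^G$. Represent a basis by equivariant maps $F^{(j)}:V\to Q$. The quotient of the family $F=\sum s_jF^{(j)}$ is a deformation of $X$ over a smooth base with bijective Kodaira--Spencer map, so it is semi-universal.

Hence any smoothing of $X$ is $\W/G$ for some deformation $\W$ of $W$. The locus where $G$ does not act freely is finite over $\C$. A nearby fibre $W_t$ is normal and has smooth quotient. By purity of the branch locus, $W_t\to W_t/G$ is \'etale. So $W_t$ is smooth and the action on it is free. Finally, the index one covers of $X$ and of $\W/G$ are the quotients of $W$ and $\W$ by the kernel of the character of $G$ on $\omega_W/\m\omega_W$.
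\end{proof}

Call this character $\omega$, and let a subscript $\omega$ denote the corresponding eigenspace of a representation. Fix a smoothing $t:\W\to\C$ as in the Lemma, with Milnor fibre $\tilde M$.

\begin{proposition}\label{p:tau}
One has $\dim T^1_X\leq\dim H^n(\tilde M,\C)_\omega$. If equality holds, then $W$ has a $G$-invariant vector field whose traces on $\m/\m^2$ and $I/\m I$ are not both zero.
\end{proposition}

\begin{proof}
We follow the method of \cite{LS} and \cite{Vo}, keeping track of the character as in \cite{PS1}. We need three results of Greuel \cite{Gr} on K\"ahler forms.
\begin{enumerate}
\item[(a)] $\Omega^p_W$ has depth $\geq n-p$ for $p\leq n$, and $\Omega^n_{\W/\C}$ is torsion-free.
\item[(b)] The sequence $0\to\C\to\OO_W\to\cdots\to\Omega_W^n$ is exact.
\item[(c)] $\Omega^n_{\W/\C}/d\Omega^{n-1}_{\W/\C}$ is the stalk at $0$ of a vector bundle on the base whose general fibre is naturally $H^n(\tilde M,\C)$.
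\end{enumerate}
By (c), $\Omega^n_W/d\Omega^{n-1}_W\cong H^n(\tilde M,\C)$ as representations of $G$.

Let $\Omega^{[p]}$ be the module of germs of $p$-forms on $W-\{0\}$, and let $\HH^p$ be the cohomology of the complex $\Omega^{[\bullet]}$. By (a), the map $\Omega^p_W\to\Omega^{[p]}$ is bijective for $p\leq n-2$. For $p=n-1$ it is injective; call its cokernel $P$. For $p=n$, its kernel and cokernel are those of $t$ on the finite-length module $\omega_{\W/\C}/\Omega^n_{\W/\C}$, so they are isomorphic representations. Comparing Euler characteristics of the two complexes in degrees $\leq n$, and using (b), we get in the representation ring
\begin{equation}\label{rep}
[H^n(\tilde M,\C)]=[P]+[\HH^n]-[\HH^{n-1}].
\end{equation}

Choose a generator $\Omega$ of $\omega_W$ with character $\omega$. Contraction with $\Omega$ identifies $\Theta_X$ with $\Omega^{[n-1]}_\omega$. K\"ahler forms lift to relative forms on $\W$, so the corresponding vector fields lift to relative vector fields on $\W/G$. By \eqref{GL} and Lemma \ref{l:def},
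\begin{equation}\label{P}
\dim T^1_X\leq\dim P_\omega.
\end{equation}

Next we embed $\HH^{n-1}$ in $\HH^n$. Let $(\tilde W,E=\bigcup E_i)$ be an equivariant projective good resolution of $W$. A closed form $\eta\in\Omega^{[n-1]}$ extends holomorphically to $\tilde W$ \cite[1.4]{SS}. If $\eta$ is exact, it is a K\"ahler form, so all its restrictions $\eta|_{E_i}$ vanish. Conversely, suppose they vanish. Then $\eta$ is a closed section of the complex $\Omega^\bullet_{\tilde W}(\log E)(-E)$, which computes $H^*(\tilde W,E;\C)=0$. So its class in $H^{n-1}(W-\{0\},\C)$ is zero. By (a), $H^q(W-\{0\},\Omega^p)=0$ when $q\geq1$ and $p+q=n-2$. Hence $\HH^{n-1}$ injects into $H^{n-1}(W-\{0\},\C)$, and $\eta$ is exact. Restriction therefore gives
$$\HH^{n-1}\hookrightarrow\bigoplus H^0(\omega_{E_i})\subset H^0(\omega_E).$$
By Grauert--Riemenschneider vanishing, there is an equivariant linear map $s:\HH^{n-1}\to H^0(\omega_{\tilde W}(E))$ such that $s(\eta)$ has residues $\eta|_{E_i}$. A non-zero holomorphic form on a projective manifold has non-zero cohomology class on every dense Zariski open set. Taking residues, we see that $s$ induces an injection $\HH^{n-1}\to\HH^n$. With \eqref{rep} and \eqref{P}, this proves the inequality.

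Suppose equality holds. Then $s$ induces $\HH^{n-1}_\omega\cong\HH^n_\omega$, so
$$\Omega=s(\eta)+d(\iota_\theta\Omega)$$
for a closed form $\eta$ of character $\omega$ and an invariant vector field $\theta$. Write $d(\iota_\theta\Omega)=u\Omega$. Up to a unit $\Omega=dx/dF$, so $u(0)$ is the difference of the two traces of $\theta$. If $u(0)\neq0$, we are done.

Otherwise $\sigma=s(\eta)$ generates $\omega_W$, and $\eta=\iota_{\theta'}\sigma$ for an invariant vector field $\theta'$. Choose $E_i$ with $\eta|_{E_i}\neq0$, and coordinates at a general point of it with $E_i=\{z_1=0\}$. The form $\eta$ is holomorphic, and its restriction is the residue of $\sigma$. So $\theta'=z_1\sum u_j\,\partial/\partial z_j$, with $u_j$ holomorphic and $u_1=1$ on $E_i$. Let $\mathfrak a_k\subset\OO_W$ be the ideal of functions vanishing to order $\geq k$ along $E_i$. Then $\theta'$ acts on $\mathfrak a_k/\mathfrak a_{k+1}$ as multiplication by $k$. We have $\mathfrak a_1=\m$, and $\mathfrak a_k\subset\m^2$ for large $k$ by \cite{Iz}. So $\theta'$ has positive trace on $\m/\m^2$.
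\end{proof}

To get from a vector field to a positive grading, we must control weights of mixed sign. Results of the following kind go back to Saito \cite{Sa} and Wall \cite{Wall}; we prove the form we need.

\begin{lemma}\label{l:wt}
Let $F_1,\dots,F_c\in\m^2\subset\C[[x_1,\dots,x_m]]$ define an isolated complete intersection singularity $Z$, of positive dimension if $c\geq2$. Suppose the $x_i$ have integer weights $w_i$ for which each $F_k$ is homogeneous, of weight $\delta_k$.
\begin{enumerate}
\item If all $\delta_k=0$, then $\sum w_i=0$.
\item If some $\delta_k>0$ and some $w_i\leq0$, then $c=1$, and $F_1$ contains a monomial $x_ix_j$ with $w_i\leq0$ and $w_j\geq\delta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ and $\delta'$ be the largest and smallest of the $\delta_k$. Let $V_{\geq s}$ be the coordinate subspace of the variables of weight $\geq s$, and $m_{\geq s}$ its dimension; similarly for $\leq s$.

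Suppose $s>\max(0,\delta/2)$. Then $V_{\geq s}\subset Z$, and $\partial F_k/\partial x_i$ vanishes on $V_{\geq s}$ unless $w_i\leq\delta_k-s$. On this subspace the Jacobian matrix is zero at the origin and has rank $c$ elsewhere. Consider first one row, and then the bound on the codimension of the zero locus of the maximal minors. We get
\begin{gather}
m_{\geq s}\leq m_{\leq\delta'-s},\label{a}\\
m_{\geq s}\leq m_{\leq\delta-s}-c+1\quad\text{if }m_{\geq s}>0.\label{b}
\end{gather}
Changing all signs in \eqref{a} gives
\begin{equation}\label{a'}
m_{\leq s}\leq m_{\geq\delta-s}\quad\text{for }s<\min(0,\delta'/2).
\end{equation}
If $\delta=\delta'=0$, we find $m_{\geq s}=m_{\leq-s}$ for all $s>0$, which proves (1).

Now assume the hypotheses of (2). On $V_{\leq0}$, the derivative of an equation of weight $\delta$ with respect to $x_i$ vanishes unless $w_i\geq\delta$. Hence
\begin{equation}\label{c}
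\dim(Z\cap V_{\leq0})\leq m_{\geq\delta}.
\end{equation}

Suppose $\delta'\leq0$, so that $c\geq2$. For $s>\delta/2$, \eqref{a} and \eqref{a'} give $m_{\geq s}\leq m_{\geq s+\delta-\delta'}$. Iterating, $m_{\geq s}=0$. So $Z\cap V_{\leq0}$ is a point by \eqref{c}, and $m_{\leq s}=0$ for $s<\delta'/2$ by \eqref{a'}. If $\delta'<0$, then by symmetry $Z\cap V_{\geq1}$ is also a point. Thus $m_{\leq0}\leq\#\{k:\delta_k\leq0\}$ and $m_{\geq1}\leq\#\{k:\delta_k\geq1\}$, contradicting $\dim Z>0$. If $\delta'=0$, there are no negative weights. The equations of weight $0$ then involve only the variables of weight $0$, and force these to be nilpotent on $Z$. This is impossible, as $Z$ is reduced and its equations lie in $\m^2$.

So $\delta'>0$ and $V_{\leq0}\subset Z$. By \eqref{c} and \eqref{b},
$$0<m_{\leq0}\leq m_{\geq\delta}\leq m_{\leq0}-c+1,$$
whence $c=1$. Suppose no monomial $x_ix_j$ with $w_j\geq\delta$ occurs in $F_1$. For $s\geq\delta$, the derivatives of $F_1$ then have order $\geq2$ on $V_{\geq s}$. So \eqref{a} improves to $m_{\geq s}\leq m_{\leq\delta-2s}$, and this is at most $m_{\geq2s}$ by \eqref{a'}. Iterating gives $m_{\geq\delta}=0$, a contradiction.
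\end{proof}

\begin{corollary}\label{c:wh}
If equality holds in Proposition \ref{p:tau}, then $X$ is weighted homogeneous. More precisely, $F$ may be taken homogeneous for positive gradings of $V$ and $Q$ preserved by $G$.
\end{corollary}

\begin{proof}
Lift the vector field of Proposition \ref{p:tau} to an invariant one on $V$, and take its formal semisimple part. This preserves $I$ and commutes with $G$. So there are $G$-stable spaces of formal coordinates and of equations having bases of eigenvectors. Apply to the eigenvalues a $\Q$-linear map $\C\to\Q$ which does not kill both traces, and clear denominators. We obtain integer weights, with $\sum w_i$ and $\sum\delta_k$ not both zero. By Lemma \ref{l:wt}(1), some $\delta_k$ is non-zero, and we may assume it positive.

If $c\geq2$, all $w_i$ are positive by Lemma \ref{l:wt}(2). If $c=1$, the splitting lemma, applied equivariantly for $G\times\C^*$, gives $F=q(x')+h(x'')$ with $q$ a non-degenerate quadratic form and $h\in\m^3$. The variables $x''$, if there are any, have positive weights by Lemma \ref{l:wt}(2) for $h$. Give all the $x'$ weight $\delta_1/2$.

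In either case the equations are now polynomials, and $X$ is formally isomorphic to the quotient of their zero locus by $G$. By \cite{Ar}, it is analytically isomorphic to it.
\end{proof}

\bigskip
\section{The main theorem in higher dimension}
\bigskip

\begin{theorem}\label{t:high}
Let $X=W/G$ be as in Section 4, of dimension $n\geq3$, and suppose $X$ has a $\Q$HD smoothing.
\begin{enumerate}
\item $n$ is even, $|G|=\mu(W)+1$, and $X$ is weighted homogeneous.
\item The base of the semi-universal deformation of $X$ is a smooth curve. This deformation is a $\Q$-Gorenstein smoothing $f:\ZZ/G\to\C$, where $\ZZ\subset V$ is a complete intersection of codimension $c-1$. Its total space $\X=\ZZ/G$ is rigid.
\item If $G$ is abelian, then it is cyclic, and $\ZZ$ is smooth or a hypersurface $xy+h(z_1,\dots,z_n)=0$.
\item If $G$ is abelian or $W$ is a hypersurface, then $\X$ is log-terminal.
\end{enumerate}
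\end{theorem}

\begin{proof}
By Lemma \ref{l:def}, the Milnor fibre is a free quotient $\tilde M/G$. By Hamm \cite{Ha}, $\tilde M$ is homotopy equivalent to a bouquet of $\mu(W)>0$ spheres of dimension $n$. So $1+(-1)^n\mu(W)=|G|$. Thus $n$ is even and $G$ is non-trivial. By the Lefschetz fixed point formula, $\C\oplus H^n(\tilde M,\C)$ is the regular representation. Proposition \ref{p:tau} now gives
$$1\leq\dim T^1_X\leq\dim H^n(\tilde M,\C)_\omega\leq1.$$
So the base is a smooth curve, and Corollary \ref{c:wh} completes the proof of (1). From now on $F$ is homogeneous.

Let the equivariant map $F':V\to Q$ span $(T^1_W)^G$. The group $G$ acts freely off the origin on the family $F=tF'$, so $F'(0)\neq0$. Hence $Q^G\neq0$. Constant maps inject into $T^1_W$, so $Q^G=(T^1_W)^G$. We may therefore write $F=(f,g_1,\dots,g_{c-1})$, where $f$ is invariant and the $g_k$ span a representation. The semi-universal deformation is $f:\ZZ/G\to\C$, with $\ZZ=\{g_1=\dots=g_{c-1}=0\}$.

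Let $A=\C[\ZZ]$, and consider the graded module
$$T=\coker(dF:A\otimes V\to A\otimes Q).$$
Let $\kappa$ be the class of $(1,0,\dots,0)$. As $T/fT=T^1_W$, the $\C[f]$-module $T^G$ is generated by $\kappa$. The Euler field gives $f\kappa=0$, so $T^G=\C\kappa$. Since $T^1_\ZZ=T/A\kappa$, we get $T^1_\X=(T^1_\ZZ)^G=0$ from \eqref{Sch}. This proves (2).

If $c=1$ then $\ZZ=V$, and (3) and (4) are clear. So let $c\geq2$ and let $G$ be abelian. Let $\Gamma$ be the identity component of the linear algebraic group of graded automorphisms of $A$ commuting with $G$. Let $J\subset A$ be the space of invariants having the same weight as $f$. Each $u\in J$ satisfies $u\kappa=0$, so $u=\theta f$ for an invariant derivation $\theta$ of $A$ of weight $0$. Hence the orbit $\Gamma f$ is open in $J$.

We claim that $\Gamma$ contains a torus of dimension $\geq2$. If not, $\Gamma$ is the product of the central torus defining the grading and a unipotent group $\Gamma_u$. Choose a non-zero $\Gamma_u$-invariant linear form $\ell$ on $J$. As $\Gamma f$ is open, $\ell(f)\neq0$, and $\Gamma_uf$ is open in the affine hyperplane $\ell=\ell(f)$. Orbits of unipotent groups on affine varieties are closed, so $\Gamma f=\{\ell\neq0\}$. Now take homogeneous coordinates which diagonalize $G$. Then $f$ is a linear combination of monomials of degree $\geq2$, \emph{each of which lies in $J$}. One of these has $\ell\neq0$, so it is carried to $f$ by an automorphism. Thus $f$ is a product of two elements of $A$ of smaller weight. This is impossible, because $A/(f)$ is a domain. The claim is proved.

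Let $\mathbb T\subset\Gamma$ be a maximal torus. Choose minimal generators and relations of $A$ which are eigenvectors for $\mathbb T\times G$. The $\mathbb T$-characters of the generators are not all proportional. Those of the relations are non-trivial, since $\mathbb T$ contains the grading. So there is a one-parameter subgroup for which some generator has negative weight and some relation has positive weight. By Lemma \ref{l:wt}(2), $\ZZ$ is a hypersurface, whose equation has weight $\delta>0$ and contains a monomial $x_ix_j$ with $w_i\leq0$ and $w_j\geq\delta$.

No power of $x_j$ can occur in this equation. So the $x_j$-axis lies in $\ZZ$; as $G$ acts freely on it off the origin, $G$ is cyclic. For the same reason the quadratic part of the equation has rank $\geq2$, and the splitting lemma gives (3). Finally, $\ZZ$ is the total space of a deformation of a surface singularity of type $A$, so it is rational \cite{El}. Being Gorenstein, it is canonical, and $\X$ is log-terminal by \cite[5.20]{KM}.
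\end{proof}

Both alternatives in (3) occur for every even $n$. The next two examples are higher-dimensional versions of members of the families $\mathcal W$ and $\mathcal N$ of \cite{W81, SSW}. In each, $G$ acts freely on a bouquet of $|G|-1$ spheres of dimension $n$, so the quotient is a $\Q$HD.

\begin{example}
Let $a\geq2$ and $f=x_0^ax_1+x_1^ax_2+\dots+x_n^ax_0$, with Milnor number $a^{n+1}$. Let $G$ be cyclic of order $a^{n+1}+1$, acting on $x_i$ with weight $(-a)^i$. The action is free off the origin and preserves $f$. (These polynomials are well known; compare \cite{Ko}.) The group $G$ contains exactly $a+1$ scalars. Blowing up the origin of $\C^{n+1}$, one finds
$$\alpha(\X)=-1+\frac{n+1}{a+1},\qquad \alpha(X)=-2+\frac{n+1}{a+1}.$$
So $X$ is not log-canonical when $a>n$. Moreover, in no even dimension can the lower bound $-1$ for the discrepancies of $\X$ be raised.
\end{example}

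\begin{example}
Let $n=2k$ and $a,b\geq2$, and put
$$g=x_1y_1+\dots+x_ky_k+y_0^a+x_{k+1}^b,\qquad f=y_0x_1+y_1x_2+\dots+y_kx_{k+1}.$$
Let $G$ be cyclic of order $p=kab+a+b$, acting on $y_i$ and $x_{i+1}$ with weights $ia+1$ and $-(ia+1)$. Then $f$ is invariant and $g$ is semi-invariant. If $b$ is divisible by $ia+1$ for $1\leq i\leq k$, the action is free off the origin.

After eliminating the other variables, the equation $df=\lambda\,dg$ becomes
$$y_0=b\lambda^{k+1}x_{k+1}^{b-1},\qquad x_{k+1}=a\lambda^{k+1}y_0^{a-1},$$
and at a solution $g=(p/b)y_0^a$. So $W=\{f=g=0\}$ has an isolated singularity, and $f$ has exactly $(k+1)ab$ critical points on $g=1$, all non-degenerate. By the L\^e--Greuel formula \cite{Gr},
$\mu(W)=(k+1)ab-(a-1)(b-1)=p-1$.
\end{example}

\begin{remark}
One would like to have the Theorem of the Introduction for every isolated normal singularity. We have neither a proof nor a counterexample. The complete intersection hypothesis is used to lift the smoothing to $W$, to control the depths of the $\Omega^p_W$, and to concentrate the reduced homology of $\tilde M$ in one degree. Even for quotients of complete intersections, Theorem \ref{t:high} leaves open the log-terminality of $\X$ when $G$ is non-abelian and $c\geq2$.
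\end{remark}

\end{document}
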